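\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\er}{\eqref}
\newcommand{\pol}[1]{R\langle #1\rangle}
\DeclareMathOperator{\mat}{Mat}

\title[Polynomial solutions to the tetrahedron equation]%
{Polynomial solutions to the Zamolodchikov tetrahedron equation
on associative rings \\ and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study set-theoretical solutions to the Zamolodchikov tetrahedron equation
that are given by polynomials in noncommuting variables.
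Such a solution is attached to any three commuting $2\times2$ matrices over an
associative ring, two of them triangular and invertible, that obey one quadratic relation.
This family contains the maps on rings from [arXiv:2203.05552] and [arXiv:2110.05998],
as well as maps not conjugate to them.

We prove that the family is complete in the following sense.
In characteristic zero, with no bound on the degree and with any number of
noncommuting parameters, a polynomial tetrahedron map without constant components
is affine, or has components depending on one variable each,
or belongs to our family up to reversal of the variables.

The case of commuting variables is settled too. In particular, every non-affine
polynomial automorphism of three-dimensional space that solves the tetrahedron equation
is conjugate to Sergeev's map $(x,\,ky+xz,\,z)$.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} 16T25, 16S10, 81R12.

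\noindent\textbf{Keywords:} Zamolodchikov tetrahedron equation, tetrahedron maps,
associative rings, noncommutative polynomials, classification

\section{Introduction}

Tetrahedron maps, the subject of this paper, are maps of sets that solve
Zamolodchikov's tetrahedron equation~\cite{Z1,Z2}.
This equation plays for three-dimensional integrable models the part that the
Yang--Baxter equation plays in two dimensions
(see, e.g.,~\cite{KNPT,Tal} and references therein).
Many recent papers look for solutions whose arguments lie in a group or in a
noncommutative ring (see, e.g.,~\cite{Bard,DK,Ig,IKR,IKR23,KR}).

The earlier results closest to ours are the following.
Sergeev's list~\cite{Ser} contains the scalar map
\begin{equation}\label{serg}
(x,y,z)\mapsto(x,\,ky+xz,\,z).
\end{equation}
Igonin and Konstantinou-Rizos~\cite{IKR} extended it to the map
\begin{equation}\label{TK}
(X,Y,Z)\mapsto(X,\,YK+XZ,\,KZK^{-1})
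\end{equation}
on a ring with an invertible element~$K$. Igonin~\cite{Ig} proved that
\begin{equation}\label{TM}
(X,Y,Z)\mapsto(X,\,Y+XMZ,\,Z)
\end{equation}
is a tetrahedron map for each element $M$ of each associative ring.

The classification results known to us prescribe the shape of a solution in advance.
They concern invertible affine scalar maps~\cite{Hiet},
maps arising from an ansatz for the local Yang--Baxter equation~\cite{Ser},
and maps given by group words that change only one of the three variables~\cite{Bard}.

We enlarge the families~\er{TK},~\er{TM} and determine all non-affine polynomial
solutions without constant components.
\begin{itemize}
\item Theorem~\ref{tfam} constructs a family of tetrahedron maps on an arbitrary
associative ring with a unit. It contains~\er{serg}, \er{TK}, \er{TM},
and Example~\ref{enew} shows that it is strictly larger even up to conjugation.
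\item Theorem~\ref{tcl} classifies the tetrahedron maps given by noncommutative
polynomials in $X,Y,Z$ and in any number of parameters and their inverses,
in characteristic zero.
We only assume that no component is constant. Apart from affine maps and maps whose
components depend on one variable each, Theorem~\ref{tfam} gives all of them,
up to reversal of the variables.
In particular, an invertible polynomial tetrahedron map has degree at most two
(Corollary~\ref{cinv}).
\item Theorem~\ref{tcom} gives the corresponding classification for commuting variables.
\end{itemize}
To our knowledge, these results are new.
Remark~\ref{rhyp} explains the role of the assumptions.
We do not list the affine solutions, and we do not address Liouville integrability,
which is studied for some of the maps~\er{TM} in~\cite{Ig,IKR}.

Three ingredients have precedents elsewhere.
Counting degrees is the usual approach to associative polynomials,
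see~\cite{MM}. Lemma~\ref{ldec} is a noncommutative variant of the classical
uniqueness of a polynomial decomposition with prescribed degrees, see~\cite{Levi}.
For $k=0$ the middle component of the map~\er{four} below is an associative
bi-affine product, and our quadratic relation defines an idempotent $2\times2$ matrix.
Such matrices occur in Brzezi\'nski's description of commutative trusses
on~$\mathbb{Z}$~\cite{Brz}.

\section{A family of tetrahedron maps on associative rings}
\label{sfam}

Consider a set $W$ and a map $T=(f,g,h)\colon W^3\to W^3$.
Write $T^{ijl}$ for the map $W^6\to W^6$ which applies $T$ to the coordinates
$i,j,l$ and keeps the others. One calls $T$ a \emph{tetrahedron map} if
\begin{equation}\label{te}
T^{123}\circ T^{145}\circ T^{246}\circ T^{356}
=T^{356}\circ T^{246}\circ T^{145}\circ T^{123}.
\end{equation}
For $(a,b,c,d,e,s)\in W^6$ we use throughout the notation
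\begin{gather*}
(c',e',s')=T(c,e,s),\quad b'=f(b,d,s'),\quad d'=g(b,d,s'),\quad a'=f(a,d',e'),\\
(a_1,b_1,c_1)=T(a,b,c),\quad d_1=g(a_1,d,e),\quad e_1=h(a_1,d,e),\quad s_1=h(b_1,d_1,s).
\end{gather*}
The six components of~\er{te} are then
\begin{align}
f(a',b',c')&=f(a_1,d,e),\tag{E1}\label{E1}\\
g(a',b',c')&=f(b_1,d_1,s),\tag{E2}\label{E2}\\
h(a',b',c')&=f(c_1,e_1,s_1),\tag{E3}\label{E3}\\
g(a,d',e')&=g(b_1,d_1,s),\tag{E4}\label{E4}\\
h(a,d',e')&=g(c_1,e_1,s_1),\tag{E5}\label{E5}\\
h(b,d,s')&=h(c_1,e_1,s_1).\tag{E6}\label{E6}
\end{align}

If $T$ is a tetrahedron map, then so is its \emph{mirror image}
\[
\tilde T(X,Y,Z)=\big(h(Z,Y,X),\,g(Z,Y,X),\,f(Z,Y,X)\big),
\]
see~\cite{KNPT}. The words ``by symmetry'' will mean that an argument is applied to~$\tilde T$.
For a bijection $\ell$ of~$W$, the \emph{conjugate}
$(\ell\times\ell\times\ell)\circ T\circ(\ell\times\ell\times\ell)^{-1}$
is a tetrahedron map as well.

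\begin{proposition}\label{pred}
A map $T=\big(\sigma(X),\,g(X,Y,Z),\,\tau(Z)\big)$ satisfies~\er{te} if and only if
\begin{gather}
\sigma\circ\tau=\tau\circ\sigma,\label{S1}\\
g(\rho X,\rho Y,\rho Z)=\rho\big(g(X,Y,Z)\big)\quad\text{for }\rho=\sigma\text{ and }\rho=\tau,
\label{S2}\\
g\big(a,\,g(b,d,\tau s),\,g(c,e,s)\big)=g\big(g(a,b,c),\,g(\sigma a,d,e),\,s\big).\label{S3}
\end{gather}
\end{proposition}
\begin{proof}
Equations~\er{E1},~\er{E6} hold trivially. Equation~\er{E3} is~\er{S1},
equations~\er{E2},~\er{E5} are~\er{S2}, and \er{E4} is~\er{S3}.
\end{proof}

Let $\A$ be an associative ring with a unit, and let $k\in\A$ be central.
Take $H\in\mat_2(\A)$ and
\[
U=\begin{pmatrix}U_1&0\\U_0&U_2\end{pmatrix},\qquad
V=\begin{pmatrix}V_1&0\\V_0&V_2\end{pmatrix},
\]
where $U_1,U_2,V_1,V_2\in\A$ are invertible and $U_0,V_0\in\A$. Put
\begin{gather*}
\sigma(X)=(U_2X-U_0)U_1^{-1},\qquad \tau(Z)=(V_2Z-V_0)V_1^{-1},\qquad
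\beta(Y)=kU_2^{-1}YV_1,\\
L=kU^{-1}V,\qquad
\xi(X)=\begin{pmatrix}X&1\end{pmatrix},\qquad
\eta(Z)=\begin{pmatrix}1\\-Z\end{pmatrix}.
\end{gather*}
The identity $2\times 2$ matrix is denoted by~$\one$.

\begin{theorem}\label{tfam}
Suppose that $U,V,H$ commute pairwise and
\begin{equation}\label{quad}
(H-L)(H-\one)=0.
\end{equation}
Then
\begin{equation}\label{fam}
T(X,Y,Z)=\Big(\sigma(X),\ \ X+\beta\big(Y-\tau(Z)\big)-\xi(X)H\eta(Z),\ \ \tau(Z)\Big)
\end{equation}
is a tetrahedron map on~$\A$. It is bijective if $k$ is invertible.
\end{theorem}
\begin{proof}
Let $g$ be the middle component of~\er{fam}, and let
$\alpha(w)=U_2wU_1^{-1}$, $\gamma(w)=V_2wV_1^{-1}$ be the linear parts of $\sigma$, $\tau$.
Matrix multiplication gives
\begin{equation}\label{cov}
\xi(\sigma X)=U_2\,\xi(X)U^{-1},\qquad
\eta(\sigma X)=U\eta(X)U_1^{-1},\qquad
\xi(X)\eta(Z)=X-Z,
\end{equation}
and the first two formulas hold also for $\tau$ and~$V$.

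\emph{Step 1. Assume only that $UV=VU$.}
By~\er{cov}, both $\sigma\circ\tau$ and $\tau\circ\sigma$ are the affine map attached to
the matrix~$UV$, so \er{S1} holds.
Since $U_iV_i=V_iU_i$ for $i=1,2$, the map $\beta$ commutes with $\alpha$ and~$\gamma$.
Using~\er{cov} again, we find
\begin{equation}\label{D1}
\sigma\big(g(X,Y,Z)\big)-g(\sigma X,\sigma Y,\sigma Z)
=\alpha\big(\xi(X)(U^{-1}HU-H)\eta(Z)\big),
\end{equation}
and the same with $\tau,\gamma,V$ in place of $\sigma,\alpha,U$.
Hence \er{S2} holds if $H$ commutes with $U$ and~$V$.

\emph{Step 2. Assume that $U,V,H$ commute pairwise.}
Put $N=H-\one$ and $N'=H-L$. By~\er{cov} we have
$\xi(X)L\eta(Z)=\beta(\sigma X-\tau Z)$. Therefore
\begin{equation}\label{forms}
\begin{aligned}
g(X,Y,Z)&=Z+\beta(Y-\tau Z)-\xi(X)N\eta(Z)\\
&=X+\beta(Y-\sigma X)-\xi(X)N'\eta(Z).
\end{aligned}
\end{equation}
Let $\delta=\begin{pmatrix}1&0\end{pmatrix}$ and
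$\varepsilon=\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$.
By~\er{forms}, adding $w$ to the first, second or third argument of~$g$
adds to its value, respectively,
\[
-w\,\delta N\eta(Z),\qquad \beta(w),\qquad \xi(X)N'\varepsilon\,w .
\]

We claim that the difference of the two sides of~\er{S3} does not depend on $b$ and~$e$.
Adding $w$ to $b$ changes the left and right sides by
\[
-kU_2^{-1}w\,\delta NV\eta(s)\qquad\text{and}\qquad -kU_2^{-1}wV_1\,\delta N\eta(s).
\]
These are equal, because $NV=VN$ and $\delta V=V_1\delta$.
Adding $w$ to $e$ changes them by
\[
k\,\xi(a)N'\varepsilon\,U_2^{-1}wV_1\qquad\text{and}\qquad
k\,\xi(a)U^{-1}N'\varepsilon\,wV_1 .
\]
These are equal, because $U^{-1}N'=N'U^{-1}$ and $U^{-1}\varepsilon=\varepsilon U_2^{-1}$.

So we may take $b=\sigma a$ and $e=\tau s$. Then both sides of~\er{S3} have the same middle
argument $y=g(\sigma a,d,\tau s)$, and by~\er{forms} they are
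\begin{align*}
g\big(a,\,y,\,s-\xi(c)N\eta(s)\big)&=g(a,y,s)-\xi(a)N'\,\varepsilon\,\xi(c)\,N\eta(s),\\
g\big(a-\xi(a)N'\eta(c),\,y,\,s\big)&=g(a,y,s)+\xi(a)N'\,\eta(c)\,\delta\,N\eta(s).
\end{align*}
Since $\varepsilon\,\xi(c)+\eta(c)\,\delta=\one$, we obtain
\begin{equation}\label{D2}
\text{left side of~\er{S3}}-\text{right side of~\er{S3}}
=-\xi(a)(H-L)(H-\one)\eta(s).
\end{equation}
Thus \er{quad} implies~\er{S3}, and Proposition~\ref{pred} applies.
If $k$ is invertible, then $\sigma,\beta,\tau$ are bijective, and so is~$T$.
\end{proof}

\begin{corollary}\label{cfour}
Let $k\in\A$ be central, and let $M,P,Q,C\in\A$ satisfy
\begin{equation}\label{rel}
\begin{gathered}
MP=QM,\qquad PC=CQ,\\
MC=Q^2+(k-1)Q,\qquad CM=P^2+(k-1)P.
\end{gathered}
\end{equation}
Then the following is a tetrahedron map:
\begin{equation}\label{four}
(X,Y,Z)\mapsto(X,\ kY+XMZ+PZ+XQ+C,\ Z).
\end{equation}
\end{corollary}
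\begin{proof}
For $U=V=\one$ and $H=\left(\begin{smallmatrix}1-Q&M\\-C&P+k\end{smallmatrix}\right)$
the map~\er{fam} is~\er{four}, and the four entries of~\er{quad} are~\er{rel}.
\end{proof}

\begin{remark}\label{rconj}
Let $g$ be the middle component of~\er{four} and $\ell(X)=MX+Q$.
Relations~\er{rel} give $\ell(g)=k\,\ell(Y)+\ell(X)\ell(Z)$.
So for invertible $M$ the map~\er{four} is conjugate to $(X,\,kY+XZ,\,Z)$.
\end{remark}

\begin{example}
Let $K_1,K_2,M\in\A$ commute pairwise, with $K_1,K_2$ invertible.
The matrices $U=K_1\one$, $V=K_2\one$,
$H=\left(\begin{smallmatrix}1&M\\0&kK_1^{-1}K_2\end{smallmatrix}\right)$ give the map
\[
(X,Y,Z)\mapsto(K_1XK_1^{-1},\ kK_1^{-1}YK_2+XMZ,\ K_2ZK_2^{-1}).
\]
The maps~\er{serg}, \er{TK}, \er{TM} are special cases of it.
To get~\er{TM} on a ring without a unit, one adjoins a unit and restricts to the original ring.
\end{example}

\begin{example}\label{enew}
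For arbitrary $A,B,M\in\A$ and central~$k$, Corollary~\ref{cfour} gives the tetrahedron maps
\begin{gather}
(X,Y,Z)\mapsto\big(X,\ Y+(XA+1)B(AZ+1),\ Z\big),\notag\\
(X,Y,Z)\mapsto\big(X,\ kY+XMZ+(1-k)(X+Z),\ Z\big).\label{exk}
\end{gather}
Let $\A$ be the algebra of $n\times n$ matrices over a field,
let $M\ne0$ be singular, and let $k\neq0,1$ be a scalar.
Then the bijective quadratic map~\er{exk} is not conjugate, by any bijection of~$\A$,
to any of the maps~\er{TK},~\er{TM} or to their mirror images.

Indeed, each of the latter has an element $o\in\A$, namely $o=0$, such that
$g(o,Y,Z)$ does not depend on~$Z$. Conjugation preserves this property.
For~\er{exk} it would mean that $oM$ is the invertible scalar $k-1$, which is impossible.
\end{example}

\section{Degrees of polynomial tetrahedron maps}
\label{sdeg}

From now on $\K$ is a field of characteristic zero. Let $\Gamma$ be a free group,
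possibly trivial, whose generators we call \emph{parameters}.
Let $R=\K[\Gamma]$ be its group algebra. We need two known facts.
\begin{itemize}
\item[(R1)] The group $\Gamma$ has a total order invariant under left and right
multiplication~\cite{CR}. Hence $R$ has no zero divisors, and its invertible
elements are the nonzero scalar multiples of elements of~$\Gamma$.
\item[(R2)] The ring $R$ is a free ideal ring~\cite{Cohn,Lewin}.
In such a ring every nonzero non-invertible element is a product of irreducible elements,
and all such factorisations of it have the same number of factors~\cite{Cohn}.
Hence $vMu=M\neq0$ in $R$ implies that $u$ and $v$ are invertible.
\end{itemize}

We denote by $\pol{v_1,\dots,v_l}$ the algebra whose basis over~$\K$ consists of the
\emph{words}
\[
\omega_0v_{i_1}\omega_1\cdots v_{i_p}\omega_p,\qquad p\ge0,\quad \omega_j\in\Gamma,
\]
multiplied by concatenation. Its elements are called \emph{polynomials},
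and elements of $R$ are called \emph{constants}.
Degrees count variables only. A polynomial is \emph{affine} if its degree is at most one,
and \emph{linear} if it is affine and has no constant term.
Linear polynomials in one variable are also written as operators.

\begin{definition}\label{dpol}
A triple $T=(f,g,h)$ of elements of $\pol{X,Y,Z}$ is a \emph{polynomial tetrahedron map}
if it satisfies~\er{te} on every associative $\K$-algebra with a unit,
for all invertible values of the parameters.
Equivalently, \er{E1}--\er{E6} hold in $\pol{a,b,c,d,e,s}$.
\end{definition}

A formula such as~\er{TM}, which works for all values of its parameters,
works in particular for invertible ones. So it is covered by this definition.

This section applies also to the \emph{commutative case}. There $R=\K$,
the symbol $\pol{v_1,\dots,v_l}$ stands for $\K[v_1,\dots,v_l]$, and words are monomials.

For a polynomial $P$ and a variable $v$, let $|P|_v$ be the degree of $P$ in~$v$, with $|0|_v=0$.
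We say that $P$ \emph{involves} $v$ if $|P|_v>0$.
The \emph{top part of $P$ in $v$} is its homogeneous part of degree $|P|_v$ in~$v$.
A family $u_1,\dots,u_l$ of polynomials is \emph{triangular} if, after reordering,
each $u_i$ involves a variable that $u_1,\dots,u_{i-1}$ do not involve.

We reserve the letter $t$ for a distinguished variable and write $P\circ Q$ for
the result of substituting $Q$ for $t$ in~$P$.
For $G\in\pol{t}$ homogeneous of degree $n\ge1$, let $G'(u;w)$ be the sum over $i=1,\dots,n$ of the
polynomials obtained from $G$ by putting $w$ for the $i$th letter~$t$ and $u$ for the other ones.

\begin{lemma}\label{lsub}\leavevmode
\begin{itemize}
\item[(a)] If $u_1,\dots,u_l$ is triangular and $0\ne P\in\pol{v_1,\dots,v_l}$, then
$P(u_1,\dots,u_l)\neq0$. In particular, $P\circ Q\ne0$ if $P\ne0$ and $Q$ involves~$t$.
\item[(b)] If $u_2,\dots,u_l$ is triangular and none of its members involves~$v$, then
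\[
|P(u_1,\dots,u_l)|_v=|P|_{v_1}\,|u_1|_v .
\]
If $u_1$ involves $v$, the top part in $v$ is obtained by replacing $P$ and $u_1$
by their top parts in $v_1$ and~$v$, respectively.
\item[(c)] Let $P,Q\ne0$ be homogeneous in $t$ of degrees $m,n\ge1$, and let $v\ne t$.
Then the top part of $P\circ Q$ in $v$ is the composition of the top parts, and
$|P\circ Q|_v=|P|_v+m|Q|_v$.
\item[(d)] If $G\ne0$ and $u,w$ are nonconstant, then $G'(u;w)\ne0$.
If $G\neq0$ and $u$ is nonconstant and does not involve $v$, then $|G'(u;w)|_v=|w|_v$.
\item[(e)] Let $\theta\in\pol{t}$ have degree at least two, let $\lambda(t)\ne0$ be linear,
and let $w$ be nonconstant and not involve~$t$.
Then some word of $\theta(\lambda(t)+w)$ contains both $t$ and another variable.
\end{itemize}
\end{lemma}
\begin{proof}
Order words by their degree, then lexicographically by their sequence of variables,
and then lexicographically by $(\omega_0,\dots,\omega_p)$, using~(R1).
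In the commutative case take the degree-lexicographic order.
This order is compatible with multiplication, so the leading term of a product
is the product of the leading terms.

(a) Let $t_i$ be a variable involved in $u_i$ but not in $u_1,\dots,u_{i-1}$.
Modify the order by first comparing the degrees in $t_l,t_{l-1},\dots,t_1$, in this sequence.
The leading word $w_i$ of $u_i$ then contains $t_i$ and no $t_j$ with $j>i$.
A word $p$ can be recovered from $p(w_1,\dots,w_l)$. Indeed, the letters $t_l$ locate the copies
of~$w_l$, the remaining letters $t_{l-1}$ locate the copies of $w_{l-1}$, and so on.
The group elements between the copies are then found by cancellation.
In the commutative case the exponent vectors of the $w_i$ are linearly independent, with the same effect.
So the largest of the words $p(w_1,\dots,w_l)$, for $p$ a word of~$P$, does not cancel.

Statements (b) and (c) follow by applying (a) to the top parts.

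(d) In the commutative case $G'(u;w)$ is a nonzero multiple of $u^{n-1}w$.
In the noncommutative case we use the following property of the order.
\begin{itemize}
\item[$(*)$] Suppose that all words of $P$ have the same sequence of variables, and that a
nonconstant polynomial is substituted for each letter of this sequence. Then the leading term
of the result is obtained by substituting the leading terms into the leading term of~$P$.
\end{itemize}
It holds because after substitution of the leading words the elements $\omega_j$ stay in
different positions and are only multiplied by fixed elements of~$\Gamma$.
By~$(*)$, the $n$ summands of $G'(u;w)$ have the same leading coefficient.
In characteristic zero their largest leading word cannot cancel.
For the second claim, apply the first to the top part of $w$ in~$v$.

(e) Let $\theta$ have degree $n$ and top part~$G$. The part of $\theta(\lambda(t)+w)$ of degree
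$n-1$ in $t$ equals $G'(\lambda(t);w)$ plus an element of~$\pol{t}$. Now use~(d).
\end{proof}

Below, degrees of substitutions are computed by Lemma~\ref{lsub}(b) without further comment.

\begin{lemma}\label{ldec}
Let $P_1,Q_1,P_2,Q_2$ have degree $n\ge2$ in $t$ and the same top part $G$ in~$t$,
where $G\in\pol{t}$. Suppose that $P_1\circ Q_1=P_2\circ Q_2$.
Then $\Delta=Q_1-Q_2$ does not involve~$t$, and $P_2=P_1\circ(t+\Delta)$.
Consequently, if $[P]$ denotes the part of $P$ of degree $n-1$ in~$t$, then
\begin{equation}\label{sub}
[Q_1]=[Q_2],\qquad [P_2]=[P_1]+G'(t;\Delta).
\end{equation}
\end{lemma}
\begin{proof}
We have $P_1\circ(Q_2+\Delta)-P_1\circ Q_2=(P_2-P_1)\circ Q_2$, and the right side has degree at most
$n(n-1)$ in~$t$. Suppose that $j=|\Delta|_t\ge1$, and let $w$ be the top part of $\Delta$ in~$t$.
Since $j<n$, the part of degree $n(n-1)+j$ on the left is $G'(G;w)$.
It is nonzero by Lemma~\ref{lsub}(d), a contradiction.
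So $j=0$ and $\big(P_1\circ(t+\Delta)-P_2\big)\circ Q_2=0$. It remains to use Lemma~\ref{lsub}(a).
\end{proof}

In the next three propositions, $T=(f,g,h)$ is a polynomial tetrahedron map
none of whose components is constant.

\begin{proposition}\label{pdiag}
Either $f\in\pol{X}$, or $f=\alpha(X)+\phi(Y,Z)$ with $\alpha\in\pol{X}$ linear, possibly zero.
The same holds for $g$ with respect to $Y$ and for $h$ with respect to~$Z$.
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $g$ and~$f$.

\emph{Step 1. If $n=|g|_Y\ge1$, then the top part $G$ of $g$ in $Y$ lies in $\pol{Y}$.}
Take the terms of degree $n^2$ in $d$ in~\er{E4} and write $t$ for~$d$:
\[
G(a,t,e')\circ G(b,t,s')=G(b_1,t,s)\circ G(a_1,t,e).
\]
All four factors are nonzero by Lemma~\ref{lsub}(a). Put $q=|G|_Z$.
By Lemma~\ref{lsub}(c), the degrees in $e$ and in $s$ give
\[
qn+nq\,|h|_Y=nq,\qquad q\,|g|_Z+nq\,|h|_Z=q .
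\]
If $q>0$, then $|g|_Z\ge1$, so $|h|_Y=|h|_Z=0$.
Then \er{E6} reads $h(b)=h(h(a))$, which is impossible for nonconstant~$h$.
Thus $|G|_Z=0$, and $|G|_X=0$ by symmetry.

\emph{Step 2. If $m=|f|_X\ge1$, then the top part $F$ of $f$ in $X$ lies in $\pol{X}$.}
Take the terms of degree $m^2$ in $a$ in~\er{E1} and write $t$ for~$a$:
\begin{equation}\label{FF}
F(t,b',c')\circ F(t,d',e')=F(t,d,e)\circ F(t,b,c).
\end{equation}
The right side is nonzero and does not involve~$s$. So both factors on the left are nonzero,
and by Lemma~\ref{lsub}(c) neither involves~$s$.

Suppose that $F$ involves~$Z$. Then $c'$ involves~$s$.
If $F$ does not involve $Y$, or if $s'$ does not involve~$s$, then $s$ enters $F(t,b',c')$
only through $c'$, so $F(t,b',c')$ involves~$s$.
In the remaining case let $F_1$ be the top part of $F$ in~$Y$.
The top part of $F(t,b',c')$ in $b$ is obtained by substituting $F(b,d,s')$ for $b$ in $F_1(t,b,c')$.
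Since $F(b,d,s')$ involves~$s$, so does this top part, by Lemma~\ref{lsub}(c) with $b$ in the role of~$t$.
In all cases we have a contradiction. Hence $F=F(X,Y)$.

Suppose that $p=|F|_Y>0$. The degrees of~\er{FF} in $b$ and in $d$ give
\[
pm+mp\,|g|_X=mp,\qquad p\,|f|_Y+mp\,|g|_Y=p .
\]
Hence $g=g(Z)$, and $d'=g(s')$ involves one of $c,e,s$. Then so does the left side of~\er{FF},
while the right side does not. This contradiction completes the step.

\emph{Step 3. If $n=|g|_Y\ge2$, then $g\in\pol{Y}$.}
By Step~1 and~\er{E4}, Lemma~\ref{ldec} applies to
\[
P_1=g(a,t,e'),\quad Q_1=g(b,t,s'),\quad P_2=g(b_1,t,s),\quad Q_2=g(a_1,t,e).
\]
Let $g_*$ be the part of $g$ of degree $n-1$ in~$Y$. Suppose that $p=|g|_X>0$.
Since $P_1$ does not involve~$b$, we have $pn=|P_2|_b=n|\Delta|_b$.
By~\er{sub} and Lemma~\ref{lsub}(d),
\[
p=|\Delta|_b=|g_*(b_1,t,s)|_b=n\,|g_*|_X .
\]
So $p\ge2$, and $g_*$ involves~$X$. The first relation in~\er{sub} reads
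$g_*(b,t,s')=g_*(a_1,t,e)$. It shows that $a_1$ does not involve~$a$, and hence neither does~$\Delta$.
The invertible substitution $t\mapsto t+\Delta$ then preserves degrees in~$a$.
Therefore $p^2=|P_2|_a=|P_1|_a=p$, a contradiction.
Thus $|g|_X=0$, and $|g|_Z=0$ by symmetry.

\emph{Step 4. If $m=|f|_X\ge2$, then $f\in\pol{X}$.}
By Step~2 and~\er{E1}, Lemma~\ref{ldec} applies to
\[
P_1=f(t,b',c'),\quad Q_1=f(t,d',e'),\quad P_2=f(t,d,e),\quad Q_2=f(t,b,c).
\]
In particular, $P_1=P_2\circ(t-\Delta)$. Let $f_*$ be the part of $f$ of degree $m-1$ in~$X$.

Suppose that $p=|f|_Y>0$. As in Step~3, we get $pm=|P_1|_b=m|\Delta|_b$ and
\[
p=|\Delta|_b=|f_*(t,b',c')|_b=m\,|f_*|_Y .
\]
So $p\ge2$, and $f_*$ involves~$Y$. The relation $f_*(t,d',e')=f_*(t,b,c)$ shows that
$d'$ does not involve~$d$, and hence neither does~$\Delta$.
Then $p^2=|P_1|_d=|P_2|_d=p$, a contradiction. Thus $f=f(X,Z)$.

Suppose that $f$ involves~$Z$. Then $P_1=f(t,c')$ involves $c$ and $P_2=f(t,e)$ does not.
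So $\Delta$ involves~$c$, and by~\er{sub} the polynomial $f_*$ involves~$Z$.
The relation $f_*(t,e')=f_*(t,c)$ shows that $e'$ does not involve~$s$.
Hence $\Delta$ and $P_1=P_2\circ(t-\Delta)$ do not involve~$s$.
But $P_1=f(t,f(c,e,s))$ does, a contradiction.
\end{proof}

\begin{proposition}\label{plow}
Suppose that $|f|_X,|g|_Y,|h|_Z\le1$ and that $T$ is not affine. Then
$f=\sigma(X)$ and $h=\tau(Z)$ with $\sigma,\tau$ affine, and
\begin{equation}\label{gB}
g=\beta(Y)+B(X,Z)+\psi_1(X)+\psi_3(Z)+C,
\end{equation}
where $\beta,\psi_1,\psi_3$ are linear, $C\in R$, and $B\ne0$ is homogeneous of degree one
in each of $X$ and~$Z$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pdiag} we have $f=\alpha(X)+\phi(Y,Z)$ and $g=\beta(Y)+\psi(X,Z)$.
Equations~\er{E4} and~\er{E1} become
\begin{gather}
\beta\psi(b,s')+\psi(a,e')=\beta\psi(a_1,e)+\psi(b_1,s),\label{L4}\\
\alpha\phi(d',e')+\phi(b',c')=\alpha\phi(b,c)+\phi(d,e).\label{L1}
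\end{gather}

\emph{Step 1. The form of $g$.}
The last term of~\er{L4} has degree $|\psi|_X^2$ in~$a$, and the others have degree at most $|\psi|_X$.
So $|\psi|_X\le1$, and $|\psi|_Z\le1$ by symmetry. Thus $g$ has the form~\er{gB}, possibly with $B=0$.

\emph{Step 2. The polynomials $f$ and $h$ are affine.}
The term $\phi(b',c')$ of~\er{L1} has degree $|\phi|_Y^2$ in~$d$, and the others have degree at
most~$|\phi|_Y$. So $\phi=\phi_1(Y,Z)+\phi_0(Z)$, where $\phi_1$ is homogeneous of degree one in~$Y$.
The terms of degree one in $d$ in~\er{L1} give
\begin{equation}\label{dlin}
\alpha\phi_1(\beta t,e')+\phi_1(t,c')\circ\phi_1(t,s')=\phi_1(t,e).
\end{equation}

Suppose that $r=|\phi_1|_Z\ge1$, and let $\Phi$ be the top part of $\phi_1$ in~$Z$.
The top part of $\phi_1(t,c')$ in $e$ is $\Phi(t,\phi_1(e,s))$.
It has degree $r$ in $e$ and involves~$s$.
By Lemma~\ref{lsub}(c), the top part in $e$ of the second term of~\er{dlin}
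has degree at least $r$ and involves~$s$.
The other two terms have degree at most $r$ in~$e$. Their parts of degree $r$ are
$\alpha\Phi(\beta t,\beta e)$ and $\Phi(t,e)$, which do not involve~$s$.
This is a contradiction, so $\phi_1=\lambda(Y)$ is linear in $Y$ alone.

Now let $q=|\phi_0|_Z$ and suppose that $q\ge1$. We have $\phi(b',c')=\lambda(b')+\phi_0(c')$,
and $\phi_0(c')$ has degree $q^2$ in~$s$. All other terms of~\er{L1} have degree at most $q$ in~$s$,
because $|d'|_s,|e'|_s,|s'|_s\le1$. So $q=1$.
Thus $f$ is affine, and so is $h$ by symmetry. As $T$ is not affine, $B\ne0$.

\emph{Step 3. The polynomial $f$ involves only $X$.}
Let $\alpha(X)+\lambda(Y)+\mu(Z)$ be the linear part of~$f$.
Let $\bar c,\bar s$ be the linear parts of $c',s'$; both are nonzero.
The right side of~\er{E2} has total degree at most two. The cubic part of its left side is
\[
B\big(\lambda B(b,\bar s)+\mu B(c,s),\ \bar c\big).
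\]
The terms containing $b$ give $B(\lambda B(b,\bar s),\bar c)=0$, so $\lambda=0$ by Lemma~\ref{lsub}(a).
The quadratic part of~\er{E1} now reads $\alpha\mu B(c,s)=0$, so $\alpha=0$ or $\mu=0$.
If $\alpha=0$, then \er{E1} reads $f(f(s))=f(e)$, which is impossible.
Hence $f=\sigma(X)$, and $h=\tau(Z)$ by symmetry.
\end{proof}

\begin{proposition}\label{phigh}
Suppose that one of $|f|_X,|g|_Y,|h|_Z$ is at least two.
Then each of $f,g,h$ involves only one variable, with one exception: in the commutative case
$T$ may be conjugate, by an affine bijection of~$\K$, to $(x^m,\,xz,\,z^r)$ with $m,r\ge1$.
\end{proposition}
\begin{proof}
\emph{Case 1: $n=|g|_Y\ge2$.} By Proposition~\ref{pdiag}, $g\in\pol{Y}$, and \er{E2} reads
\[
g\big(f(b,d,s')\big)=f\big(g(b),g(d),s\big).
\]
The degrees in $s$ give $n\,|f|_Z|h|_Z=|f|_Z$, so $f$ does not involve~$Z$.
If $f$ involved both $X$ and~$Y$, Proposition~\ref{pdiag} would give $f=\alpha(X)+\phi(Y)$ and
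$g(\alpha b+\phi(d))=\alpha g(b)+\phi(g(d))$, contrary to Lemma~\ref{lsub}(e).
So $f$ involves only one variable, and so does $h$ by symmetry.

\emph{Case 2: $|g|_Y\le1$.} By symmetry we may assume that $m=|f|_X\ge2$.
Then $f\in\pol{X}$, and \er{E2},~\er{E3} read
\begin{equation}\label{hom}
\begin{aligned}
g\big(f(a),f(b),f(c)\big)&=f\big(g(a,b,c)\big),\\
h\big(f(a),f(b),f(c)\big)&=f\big(h(a,b,c)\big).
\end{aligned}
\end{equation}
By Proposition~\ref{pdiag} and Lemma~\ref{lsub}(e), these relations show that
$g\in\pol{Y}$ if $g$ involves~$Y$, and that $h\in\pol{Z}$ if $h$ involves~$Z$.

Suppose that $h=h(X,Y)$. Then \er{E6} reads
\[
h(b,d)=h\big(h(a,b),\,h(f(a),d)\big).
\]
This is impossible if $h=h(X)$. So $|h|_Y\ge1$, and the degrees in $d$ give $|h|_Y=1$.
Write $h=h_1(X,Y)+h_0(X)$ with $h_1$ homogeneous of degree one in~$Y$. Then
$h_1(b,t)=h_1(h(a,b),t)\circ h_1(f(a),t)$. The left side does not involve~$a$,
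so $h_1=h_1(Y)$ by Lemma~\ref{lsub}(c). The terms without $d$ give
\[
h_0(b)=h_0\big(h_1(b)+h_0(a)\big)+h_1\big(h_0(f(a))\big).
\]
If $r=|h_0|_X\ge1$, the degrees in $a$ give $r^2=rm$. Then $r\ge2$, contrary to Lemma~\ref{lsub}(e).
So $h=h(Y)$. Thus $h$ always involves only one variable.

It remains to consider $g=g(X,Z)$ involving both $X$ and~$Z$. Equation~\er{E4} reads
\begin{equation}\label{ass}
g(a,g(c,s))=g(g(a,c),s).
\end{equation}
The degrees in $a$ and $s$ give $|g|_X=|g|_Z=1$. So $g$ has the form~\er{gB} with $\beta=0$,
and $B\ne0$ by~\er{hom} and Lemma~\ref{lsub}(e).

In the noncommutative case, in each word of $g(f(a),f(c))$ all letters $a$ precede all letters~$c$,
or vice versa. The part of highest degree of $f(g(a,c))$ is nonzero by Lemma~\ref{lsub}(a).
Each of its words consists of $m\ge2$ consecutive blocks, each containing both $a$ and~$c$.
This contradicts~\er{hom}.

In the commutative case, $g=Mxz+Pz+Qx+C$ with $M\ne0$, and \er{ass} gives $P=Q$ and $MC=Q^2-Q$.
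After conjugation by $x\mapsto Mx+Q$ we have $g=xz$. Then \er{hom} gives $f=x^m$.
If $h=h(y)$, the right side of~\er{E5} involves $a$ and the left side does not.
So $h=h(z)$, and \er{E5} reads $h(cs)=h(c)h(s)$. Hence $h=z^r$.
\end{proof}

\section{Classification}
\label{scl}

We call $T=(f,g,h)$ \emph{decoupled} if
\[
f\in\{Y,\ \theta_1(X)\},\qquad g\in\{X,\ Z,\ \theta_2(Y)\},\qquad h\in\{Y,\ \theta_3(Z)\},
\]
where $\theta_1,\theta_2,\theta_3$ are nonconstant polynomials in one variable,
and those of them that occur in $T$ commute pairwise under composition.

\begin{proposition}\label{pdec}
Let each of $f,g,h$ involve exactly one variable. Then $T=(f,g,h)$ is a polynomial tetrahedron map
if and only if it is decoupled. This holds in the commutative case too.
\end{proposition}
\begin{proof}
Equation~\er{E1} holds for $f=f(X)$. It fails for $f=f(Z)$, where it reads $f(f(s))=f(e)$.
For $f=f(Y)$ it reads $f(f(d))=f(d)$, which by Lemma~\ref{lsub}(a) means $f=Y$.
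Equation~\er{E6} is symmetric to~\er{E1}.
Equation~\er{E4} holds for $g=g(Y)$. For $g=g(X)$ or $g=g(Z)$ it says that $g$ is idempotent
under composition, that is, $g=X$ or $g=Z$.

For the twelve resulting combinations, substitution shows that \er{E2} holds identically unless
$f=\theta_1(X)$ and $g=\theta_2(Y)$, and in that case it says that $\theta_1,\theta_2$ commute.
In the same way, \er{E3} only requires that $\theta_1,\theta_3$ commute when both occur,
and \er{E5} that $\theta_2,\theta_3$ do.
\end{proof}

\begin{theorem}\label{tcl}
Let $T$ be a polynomial tetrahedron map in the sense of Definition~\textup{\ref{dpol}},
with no constant component. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $T$ is affine.
\item[(ii)] $T$ is decoupled.
\item[(iii)] $T$ or $\tilde T$ is the map~\er{fam}, where $k\in\K$, the matrices
$U,V,H\in\mat_2(R)$ satisfy the hypotheses of Theorem~\textup{\ref{tfam}}, and $H_{12}\ne0$.
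\end{itemize}
Conversely, all maps in \textup{(ii)} and \textup{(iii)} are polynomial tetrahedron maps.
\end{theorem}
\begin{proof}
The converse is given by Proposition~\ref{pdec} and Theorem~\ref{tfam}.
Suppose that (i) and (ii) fail. By Propositions~\ref{plow},~\ref{phigh},~\ref{pdec},
we have $T=(\sigma(X),g,\tau(Z))$ with $\sigma,\tau$ affine and $g$ as in~\er{gB}.
So \er{S1}--\er{S3} hold. Let $\alpha,\gamma$ be the linear parts of $\sigma,\tau$.

\emph{Step 1. Up to the mirror image, $B=XMZ$ with $0\ne M\in R$.}
The cubic part of~\er{S3} is
\begin{equation}\label{Bass}
B(a,B(c,s))=B(B(a,c),s).
\end{equation}
Write $B=B^++B^-$, where $X$ precedes $Z$ in the words of $B^+$ and follows it in those of~$B^-$.
The words of~\er{Bass} with the sequence of variables $a,s,c$ give $B^+(a,B^-(c,s))=0$.
By Lemma~\ref{lsub}(a), one of $B^\pm$ is zero. Passing to $\tilde T$ if necessary, we assume $B=B^+$.

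Let $\omega$ be the largest element of $\Gamma$ occurring at the left end of a word of~$B$.
By~$(*)$, the leading words of the two sides of~\er{Bass} begin with $\omega$ and $\omega^2$.
So $\omega=1$. Reversing the order on~$\Gamma$, we see that the smallest such element is also~$1$.
The same argument, with words compared from the right, applies to the right ends. Hence $B=XMZ$.

\emph{Step 2. The matrices $U$ and $V$.}
The quadratic part of~\er{S2} gives $\alpha(X)M\alpha(Z)=\alpha(XMZ)$.
Write $\alpha(X)=\sum_{i=1}^l u_iXv_i$, where the $u_i\in R$ are linearly independent over~$\K$,
and so are the~$v_i$. Then $v_iMu_j$ equals $M$ for $i=j$ and $0$ for $i\ne j$.
Since $R$ has no zero divisors, $l=1$. By~(R2), $u_1$ and $v_1$ are invertible.
The same holds for~$\gamma$.
So $\sigma$ and $\tau$ are attached, as in Section~\ref{sfam}, to some matrices $U,V\in\mat_2(R)$.

The linear part of~\er{S1} is $U_2V_2X(U_1V_1)^{-1}=V_2U_2X(V_1U_1)^{-1}$.
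By~(R1), the elements $U_1,U_2,V_1,V_2$ are scalar multiples of elements of~$\Gamma$.
Hence $U_iV_i=V_iU_i$ for $i=1,2$. The constant part of~\er{S1} then gives $(UV)_{21}=(VU)_{21}$.
Thus $UV=VU$.

\emph{Step 3. The linear terms of $g$.}
Consider the quadratic terms of~\er{S3} in the pairs of variables $(c,s)$, $(a,c)$, $(b,s)$, $(a,e)$.
They give, respectively,
\begin{align*}
\psi_3(cMs)&=\psi_3(c)Ms, & aM\psi_1(c)&=\psi_1(aMc),\\
\beta(bMV_2sV_1^{-1})&=\beta(b)Ms, & aM\beta(e)&=\beta(U_2aU_1^{-1}Me).
\end{align*}
Write $\psi_3(Z)=\sum_{\omega\in\Gamma}P_\omega Z\omega$ with $P_\omega\in R$.
All words on the right of the first relation end with~$s$, so $P_\omega=0$ for $\omega\ne1$.
Thus $\psi_3(Z)=PZ$ with $P\in R$. In the same way, the second relation gives
$\psi_1(X)=XQ$, and the third gives $\beta(Y)=wYV_1$, with $Q,w\in R$.
All words on the left of the fourth relation begin with~$a$, so $wU_2=k\in\K$.
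Hence $\beta(Y)=kU_2^{-1}YV_1$.

\emph{Step 4. The matrix $H$.}
For any $N\in\mat_2(R)$ we have
\begin{equation}\label{xNz}
\xi(X)N\eta(Z)=XN_{11}-XN_{12}Z+N_{21}-N_{22}Z,
\end{equation}
and this polynomial vanishes only for $N=0$.
By Steps~1--3 and the formula $\beta(\tau Z)=kU_2^{-1}(V_2Z-V_0)$,
the polynomial $X+\beta(Y-\tau Z)-g$ has the form~\er{xNz}.
So $T$ is given by~\er{fam} for some $H\in\mat_2(R)$ with $H_{12}=M$.
Now \er{S2} and~\er{D1} show that $H$ commutes with $U$ and~$V$.
After that, \er{S3} and~\er{D2} give~\er{quad}.
\end{proof}

\begin{corollary}\label{cpar}
Let $T$ be as in Theorem~\textup{\ref{tcl}}, neither affine nor decoupled.
\begin{itemize}
\item[(a)] If no inverse of a parameter occurs in~$T$, then $T$ or $\tilde T$ is the map~\er{four},
where $k\in\K$ and $M\ne0$, $P$, $Q$, $C$ are polynomials in the parameters satisfying~\er{rel}.
\item[(b)] If no parameter occurs in~$T$, then $T$ is conjugate, by an affine map, to
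$(X,\,kY+XZ,\,Z)$ or $(X,\,kY+ZX,\,Z)$ with $k\in\K$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Here $U_2$, $U_1^{-1}$ and $M=H_{12}$ contain no inverses of parameters.
The $(1,2)$ entry of $HU=UH$ gives $U_1^{-1}MU_2=M$.
Comparing degrees in the parameters, we get $U_1=U_2\in\K$.
The $(1,1)$ entry then gives $MU_0=0$, so $U$ is a scalar matrix. The same holds for~$V$.
After rescaling $k$ we may take $U=V=\one$, which is the situation of Corollary~\ref{cfour}.

(b) Here $M$ is a nonzero scalar, and Remark~\ref{rconj} applies.
\end{proof}

\begin{corollary}\label{cinv}
Suppose that a polynomial tetrahedron map $T$ is bijective on every algebra,
for all invertible values of the parameters.
Then $T$ is affine or is of type \textup{(iii)} with $k\ne0$.
In particular, its degree in $X,Y,Z$ is at most two.
\end{corollary}
\begin{proof}
On the algebra $\pol{X,Y,Z}$ the map $T$ takes the value $(X,Y,Z)$.
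So no component is constant. If $T$ is decoupled, each component $\theta$ has a value $\theta(u)$
of degree one. By Lemma~\ref{lsub}(a) this degree is $\deg\theta\cdot\deg u$, so $T$ is affine.
For $k=0$ the map~\er{fam} does not depend on $Y$ and is not injective.
\end{proof}

\begin{theorem}\label{tcom}
Let $T\colon\K^3\to\K^3$ be a tetrahedron map whose components are nonconstant polynomials.
Then $T$ is affine, or decoupled, or conjugate by an affine bijection of $\K$ to one of the
tetrahedron maps
\[
(x,\ ky+xz,\ z),\quad k\in\K,\qquad\qquad (x^m,\ xz,\ z^r),\quad m,r\ge1.
\]
In particular, every non-affine polynomial automorphism of $\K^3$ satisfying~\er{te}
is conjugate to Sergeev's map~\er{serg} with $k\ne0$.
\end{theorem}
\begin{proof}
The listed maps satisfy~\er{te} by Proposition~\ref{pred}.
Since $\K$ is infinite, \er{E1}--\er{E6} are identities of polynomials.
By Propositions~\ref{plow},~\ref{phigh},~\ref{pdec}, it remains to consider
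$T=(\sigma(x),g,\tau(z))$, where $\sigma,\tau$ are nonconstant affine maps and
\[
g=ky+Mxz+Pz+Qx+C,\qquad M\ne0.
\]
Let $\sigma(x)=\alpha x+\sigma_0$. The coefficient of $xz$ in~\er{S2} gives $\alpha=1$,
and then the coefficient of $x$ gives $\sigma_0=0$. In the same way $\tau(z)=z$.
So $T$ has the form~\er{four}. Formula~\er{D2} with $U=V=\one$ shows that \er{rel} holds,
and Remark~\ref{rconj} gives the required conjugation.

For the last claim, note that a decoupled automorphism is affine,
and that a map which does not depend on $y$ is not injective.
\end{proof}

\begin{remark}\label{rhyp}
Theorems~\ref{tcl} and~\ref{tcom} fail if constant components are allowed.
Indeed, let $g$ be any polynomial each of whose words contains all of $X,Y,Z$.
Then $(0,g,0)$ is a tetrahedron map, because both sides of each of \er{E1}--\er{E6} vanish.

Theorem~\ref{tcom} also fails in characteristic $p>0$.
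There $(x^p,\ y+x-x^p,\ z)$ is a tetrahedron map by Proposition~\ref{pred},
and it is not on the list. We do not know whether Theorem~\ref{tcl} holds in positive characteristic.
\end{remark}

\end{document}
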